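\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
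\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions*}{Conventions}

\title{Homotopical stabilisation of the Quot scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quot schemes, commuting matrices, stable cohomology}
\subjclass[2020]{Primary 14C05; Secondary 14F45.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aumonier, Graffeo, Monavari, Moschetti and Ricolfi that the integral cohomology ring of $\Quot^d(\OO_{\BA^\infty}^{\oplus r})$ is $\BZ[c_1,\ldots,c_d]/(c_d^r)$. Three explicit homotopies of commuting matrices show that the tautological frame bundle is weakly equivalent to the sphere $S^{2rd-1}$, and the ring is then read off from a Gysin sequence. The argument also determines the weak homotopy type of $\Quot^d(\OO_{\BA^\infty}^{\oplus r})$.
\end{abstract}

\maketitle
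\tableofcontents

\section{Introduction}

The Grassmannian $\Gr(d,n)$ is the quotient by $\GL_d$ of the space of $d\times n$ matrices of rank $d$. This space of matrices becomes contractible as $n\to\infty$. Hence $\Gr(d,\infty)$ is a classifying space for $\GL_d$, and its cohomology is the ring of Chern classes
\begin{equation}\label{eq:grass}
\HH^*(\Gr(d,\infty),\BZ)=\BZ[c_1,\ldots,c_d].
\end{equation}
The Quot scheme of points $\Quot^d(\OO_{\BA^n}^{\oplus r})$ is likewise the quotient of a space of matrices by a free action of $\GL_d$. The matrices are now required to commute, which makes the space singular and reducible in general. We show that in the limit it nevertheless has the weak homotopy type of a sphere. This gives a short proof of the following theorem of Aumonier, Graffeo, Monavari, Moschetti and Ricolfi \cite[Thm.~5.1]{AGMMR}. In the statement, $\CE$ is the tautological bundle of rank $d$, with fibre $\HH^0(T)$ at a quotient $[\OO^{\oplus r}\onto T]$.

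\begin{thm}[Theorem~\ref{thm:ring}]\label{thm:A}
For all $d,r\geq 1$, sending $c_i$ to $c_i(\CE)$ defines an isomorphism of graded rings
\[
\BZ[c_1,\ldots,c_d]/(c_d^r)\xrightarrow{\ \sim\ }\HH^*(\Quot^d(\OO_{\BA^\infty}^{\oplus r}),\BZ),\qquad \deg c_i=2i.
\]
\end{thm}

The formula was proposed by Pandharipande, as recorded by Pielasa \cite{Pielasa}, who verified the Poincar\'e series for $d\leq 2$. The case $r=1$ is due to Hoyois, Jelisiejew, Nardin, Totaro and Yakerson \cite{HJNTY}. The only earlier proof of the general case that we know of is the one in \cite{AGMMR}. It reduces to the punctual Quot scheme and stratifies it by Hilbert--Samuel functions. The linear strata are described by a Bia{\l}ynicki-Birula decomposition, and the others are discarded using standard bases. An affine paving and a $q$-binomial identity then give the additive structure, and an injectivity argument modulo each prime gives the ring.

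None of these steps is needed here. We deduce Theorem~\ref{thm:A} from a stronger statement, which we prove by linear algebra. Let $\gamma$ be the tautological bundle on $\Gr(d,\infty)$, and let $\gamma^{\oplus r}\setminus 0$ be the total space of $\gamma^{\oplus r}$ with its zero section removed.

\begin{thm}[Theorem~\ref{thm:sphere}, Corollary~\ref{cor:type}]\label{thm:B}
For all $d,r\geq1$, the total space of the frame bundle of $\CE$ over $\Quot^d(\OO_{\BA^\infty}^{\oplus r})$ is weakly equivalent to $S^{2rd-1}$, and there is a weak homotopy equivalence
\[
\Phi\colon\Quot^d(\OO_{\BA^\infty}^{\oplus r})\longrightarrow\gamma^{\oplus r}\setminus 0
\]
under which $\gamma$ pulls back to $\CE$.
\end{thm}

The comparison with $\gamma^{\oplus r}\setminus 0$ through the frame bundle, and the use of the Gysin sequence, come from \cite[Cor.~5.2]{AGMMR}. There the comparison map is shown to be an isomorphism on cohomology as a \emph{consequence} of Theorem~\ref{thm:A}. Our contribution is to prove directly that it is a weak equivalence. For $r=1$ the weak homotopy type was found in \cite{HJNTY}.

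\smallbreak
Let us explain the idea. A point of the frame bundle is a tuple of commuting $d\times d$ matrices, together with a linear map $v\colon\BC^r\to\BC^d$ whose image generates $\BC^d$ under these matrices. We want to deform the tuple into one that depends on $v$ alone. For $r=1$, the essential step is the Rees degeneration along $\im v\subset\BC^d$, used in \cite[\S2]{HJNTY} (see also \cite[Prop.~7.1]{Poonen}). As noted in \cite{Pielasa}, this approach does not carry over to $r>1$. Indeed, the rank of $v$ jumps, so that the subspaces $\im v$ do not form a vector bundle.

We replace the Rees degeneration by the operation
\[
B\longmapsto L_tBR_t,\qquad\text{where }R_tL_t=t\cdot\mathrm{id}.
\]
It takes commuting matrices to commuting matrices, and at $t=0$ it makes \emph{arbitrary} matrices commute. We construct $L_t$ and $R_t$ as continuous functions of the Hermitian matrix $vv^*$, so that all ranks of $v$ are treated at once. Before and after this deformation we move along straight lines into unused coordinates of $\BA^\infty$. That device is familiar from the classification of vector bundles \cite[\S5]{MS}, and unused coordinates play a similar role in \cite[\S4]{HJNTY}.

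Apart from textbook linear algebra and topology, we use only the matrix description of the Quot scheme, recalled in Section~\ref{sec:matrices}. The further results of \cite{AGMMR}, on motives, explicit stable ranges and nested Hilbert schemes, are not considered here.

\begin{conventions*}
The integers $d,r\geq 1$ are fixed throughout. A scheme over $\BC$ is identified with its space of complex points, in the analytic topology. All colimits of spaces are taken along sequences of closed embeddings of Hausdorff spaces. A compact subset of such a colimit lies in a finite stage, so homotopy and homology groups commute with the colimit. Cohomology means singular cohomology; see Remark~\ref{rem:limit} for its description as an inverse limit.
\end{conventions*}

\section{Quot schemes and commuting matrices}\label{sec:matrices}

\subsection{The frame bundle}
Write $Q_n=\Quot^d(\OO_{\BA^n}^{\oplus r})$. Its points are the quotient modules of $\BC[x_1,\ldots,x_n]^{\oplus r}$ of dimension $d$ over $\BC$. Letting $x_{n+1}$ act by zero embeds $Q_n$ in $Q_{n+1}$, and by definition
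\[
Q=\Quot^d(\OO_{\BA^\infty}^{\oplus r})=\varinjlim Q_n.
\]
Put $V=\BC^d$, $G=\GL(V)$ and $X=\Hom(\BC^r,V)\setminus\{0\}\simeq S^{2rd-1}$. Given $v\in X$, we always write $W=\im v$.

\begin{definition}
A pair $(A,v)\in\End(V)^n\times X$ is \emph{stable} if the entries $A_1,\ldots,A_n$ of $A$ commute, and the only subspace of $V$ that contains $W$ and is preserved by all the $A_i$ is $V$ itself. We denote by $U_n$ the space of stable pairs.
\end{definition}

A stable pair makes $V$ a module over $\BC[x_1,\ldots,x_n]$ and defines a surjection
\begin{equation}\label{eq:quotient}
\BC[x_1,\ldots,x_n]^{\oplus r}\onto V,\qquad (f_1,\ldots,f_r)\longmapsto\sum_{i=1}^r f_i(A)\,v(e_i).
\end{equation}
Conversely, a quotient module with a chosen basis gives a stable pair. The resulting map $U_n\to Q_n$ is a principal $G$-bundle for the action $g\cdot(A,v)=(gAg^{-1},gv)$; see \cite[Lemma~3.4 and Prop.~3.7]{JS}. It is the frame bundle of $\CE=(U_n\times V)/G$.

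The embedding $Q_n\subset Q_{n+1}$ lifts to $U_n\subset U_{n+1}$ by appending a zero matrix. We set $U=\varinjlim U_n$ and consider the $G$-equivariant projection
\[
p\colon U\longrightarrow X,\qquad (A,v)\longmapsto v.
\]

\subsection{The comparison map}
Let $\CM_n$ be the finite set of monomials of degree at most $d$ in $x_1,\ldots,x_n$, including $1$. Every $(A,v)\in U_n$ satisfies
\begin{equation}\label{eq:span}
\sum_{m\in\CM_n}m(A)\,W=V.
\end{equation}
Indeed, the subspaces $\sum_{\deg m\leq k}m(A)W$ increase strictly with $k$ until they are preserved by all the $A_i$, and at that point they equal $V$.

Let $F_n$ be the space of linear surjections $\BC[x_1,\ldots,x_n]_{\leq d}^{\oplus r}\onto V$, that is, of rank $d$ matrices with $d$ rows and $r|\CM_n|$ columns. Appending zero columns for the monomials divisible by $x_{n+1}$ embeds $F_n$ in $F_{n+1}$. The colimit $F$ is the infinite Stiefel manifold, which is contractible, and
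\[
\Gr(d,\infty)=F/G,\qquad \gamma=(F\times V)/G,\qquad \gamma^{\oplus r}\setminus0=(F\times X)/G.
\]
By \eqref{eq:span}, restricting \eqref{eq:quotient} to degrees at most $d$ gives an equivariant map $q\colon U_n\to F_n$. We obtain maps of principal $G$-bundles
\begin{equation}\label{eq:square}
\begin{tikzcd}
U_n\arrow[r,"{(q,p)}"]\arrow[d] & F_n\times X\arrow[d]\\
Q_n\arrow[r] & (F_n\times X)/G
\end{tikzcd}
\end{equation}
that are compatible as $n$ grows. Define $\Phi\colon Q\to\gamma^{\oplus r}\setminus0$ to be the colimit of the bottom arrows. By construction, the pullback of $\gamma$ to $Q$ is $\CE$.

\section{Homotopical stabilisation}

\subsection{A matrix factorisation}
Give $\BC^r$ and $V$ their standard Hermitian products. We write $\|\cdot\|$ for the operator norm and identify scalars with scalar matrices. Fix $0<\eps<1$. For $v\in X$ and $t\in[0,1]$, put
\[
P=\frac{vv^*}{\|vv^*\|},\qquad H_t=\frac{1-t}{2}\,(P-\eps),
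\]
and define
\[
L_t=\sqrt{H_t^2+t}-H_t,\qquad R_t=\sqrt{H_t^2+t}+H_t,
\]
using the positive semidefinite square root. This square root is continuous on positive semidefinite matrices, so $L_t$ and $R_t$ are continuous in $(v,t)\in X\times[0,1]$.

\begin{lemma}\label{lem:LR}
These matrices have the following properties.
\begin{enumerate}
\item $L_tR_t=R_tL_t=t$, and $L_1=R_1=1$.
\item $W+L_tV=V$ for all $t$.
\item $R_tW=W$ for $t>0$.
\item $R_0W=R_0V\neq0$, and $\|R_0-P\|\leq\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $P$ is Hermitian, its eigenvalues $\lambda$ lie in $[0,1]$ and include $1$, and $W=\im P$ is the sum of the eigenspaces with $\lambda>0$. On the $\lambda$-eigenspace, $L_t$ and $R_t$ act by the scalars $\sqrt{h^2+t}-h$ and $\sqrt{h^2+t}+h$, where $h=(1-t)(\lambda-\eps)/2$. This gives (1). For $t>0$ both scalars are nonzero, which gives (3), and also (2) in that case. For $t=0$ the two scalars are
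\[
\max(\eps-\lambda,0)\qquad\text{and}\qquad\max(\lambda-\eps,0).
\]
The first is nonzero at $\lambda=0$, which completes (2). The second is zero at $\lambda=0$, nonzero at $\lambda=1$, and within $\eps$ of $\lambda$, which gives (4).
\end{proof}

For a tuple $B=(B_1,\ldots,B_k)$ in $\End(V)$, we write $L_tBR_t$ for the tuple with entries $L_tB_jR_t$.

\begin{lemma}\label{lem:stable}
Suppose that $\sum_jB_jR_tW=V$. If the $B_j$ commute, or if $t=0$, then the pair $(L_tBR_t,v)$ is stable.
\end{lemma}

\begin{proof}
The entries commute because $(L_tB_iR_t)(L_tB_jR_t)=t\,L_tB_iB_jR_t$. Moreover,
\[
W+\sum_j(L_tB_jR_t)W=W+L_tV=V.\qedhere
\]
\end{proof}

\subsection{Three homotopies}
We can now prove Theorem~\ref{thm:B}, beginning with the frame bundle.

\begin{theorem}\label{thm:sphere}
The projection $p\colon U\to X$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
We show that for every compact subset $K\subset U$ there is a section $\sigma\colon X\to U$ of $p$ such that the inclusion $K\hookrightarrow U$ is homotopic to $\sigma\circ p|_K$.

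This suffices. Since $X$ is path-connected, the case where $K$ consists of two points shows that $U$ is path-connected. The existence of a section makes $p$ surjective on homotopy groups. For injectivity, let $f\colon S^k\to U$ be a map with $p\circ f$ null-homotopic, and take $K=f(S^k)$. Then $f\simeq\sigma\circ p\circ f$ is null-homotopic as well.

So let $K\subset U_n$ be compact. For $(A,v)\in K$, consider the commuting tuple $M=(m(A))_{m\in\CM_n}$. We first choose $\eps$. By \eqref{eq:span}, the matrix obtained by placing the blocks $m(A)P$ side by side has rank $d$. As $(A,v)$ runs over $K$ these matrices form a compact set, which has positive distance from the closed set of matrices of smaller rank. The $m(A)$ are bounded on $K$, and $\|R_0-P\|\leq\eps$. We may therefore fix $\eps$ so small that the matrix with blocks $m(A)R_0$ also has rank $d$ at every point of $K$. Then
\begin{equation}\label{eq:uniform}
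\sum_{m\in\CM_n}m(A)R_tW=V\qquad\text{for all }(A,v)\in K\text{ and }t\in[0,1].
\end{equation}
For $t=0$ this holds because $R_0W=R_0V$. For $t>0$ it is \eqref{eq:span}, because $R_tW=W$.

Next, fix a basis $E=(E_1,\ldots,E_{d^2})$ of $\End(V)$. Since $R_0W\neq0$, we have
\begin{equation}\label{eq:basis}
\sum_jE_jR_0W=V\qquad\text{for all }v\in X.
\end{equation}

We now work in $U_N$, where $N=n+|\CM_n|+d^2$, and divide an $N$-tuple into three blocks of lengths $n$, $|\CM_n|$ and $d^2$. Keeping $v$ fixed, follow in turn the three paths
\[
\begin{array}{llcccl}
\text{(i)}\quad & \bigl( & (1-s)A, & sM, & 0 & \bigr),\\[5pt]
\text{(ii)}\quad & \bigl( & 0, & L_{1-s}MR_{1-s}, & 0 & \bigr),\\[5pt]
\text{(iii)}\quad & \bigl( & 0, & (1-s)L_0MR_0, & sL_0ER_0 & \bigr),
\end{array}
\]
where $s$ runs from $0$ to $1$. They are continuous in $(A,v,s)$, and each begins where the previous one ends. We check that they consist of stable pairs.

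In (i), all entries are polynomials in $A$, so they commute. For each $s$, one of the blocks is a nonzero multiple of $A$ or of $M$, and $W$ generates $V$ under either of these tuples. In (ii), stability follows from \eqref{eq:uniform} and Lemma~\ref{lem:stable}. In (iii), apply Lemma~\ref{lem:stable} with $t=0$ to $B=(0,(1-s)M,sE)$. Its hypothesis holds by \eqref{eq:uniform} if $s<1$, and by \eqref{eq:basis} if $s=1$.

The homotopy starts at the inclusion of $K$ and ends at $\sigma\circ p|_K$, where
\[
\sigma(v)=\bigl((0,0,L_0ER_0),\,v\bigr).
\]
By \eqref{eq:basis} and Lemma~\ref{lem:stable}, this pair is stable for every $v\in X$. Thus $\sigma$ is a continuous section of $p$ defined on all of $X$, as required.
\end{proof}

\begin{corollary}\label{cor:type}
The map $\Phi\colon Q\to\gamma^{\oplus r}\setminus0$ is a weak homotopy equivalence.
\end{corollary}

\begin{proof}
Since $F$ is contractible, Theorem~\ref{thm:sphere} shows that $(q,p)\colon U\to F\times X$ is a weak equivalence of path-connected spaces. In particular, the source and target of $\Phi$ are path-connected. Take the long exact homotopy sequences of the two bundles in \eqref{eq:square}, whose common fibre $G$ is connected, and pass to the colimit over $n$. The five lemma shows that $\Phi$ is an isomorphism on all homotopy groups.
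\end{proof}

\section{Proof of Theorem A}

\begin{theorem}\label{thm:ring}
The ring homomorphism $\BZ[c_1,\ldots,c_d]\to\HH^*(Q,\BZ)$ sending $c_i$ to $c_i(\CE)$ is surjective, with kernel $(c_d^r)$.
\end{theorem}

\begin{proof}
Weak equivalences induce isomorphisms on singular cohomology \cite[Prop.~4.21]{Hatcher}. By Corollary~\ref{cor:type}, we may therefore replace $Q$ by $Y=\gamma^{\oplus r}\setminus0$, and $\CE$ by the pullback of $\gamma$. Write $\Gr=\Gr(d,\infty)$. Its cohomology is the polynomial ring \eqref{eq:grass} on the classes $c_i=c_i(\gamma)$ \cite[Thm.~14.5]{MS}. The Euler class of $\gamma^{\oplus r}$ is $c_d^r$, so the Gysin sequence \cite[Thm.~12.2]{MS} with integer coefficients reads
\[
\HH^{k-2rd}(\Gr)\xrightarrow{\ c_d^r\ }\HH^k(\Gr)\longrightarrow\HH^k(Y)\longrightarrow\HH^{k+1-2rd}(\Gr)\xrightarrow{\ c_d^r\ }\HH^{k+1}(\Gr).
\]
Multiplication by $c_d^r$ is injective on $\BZ[c_1,\ldots,c_d]$. Hence the pullback $\HH^*(\Gr)\to\HH^*(Y)$ is surjective, with kernel $(c_d^r)$.
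\end{proof}

\begin{remark}\label{rem:limit}
One obtains the same ring if stable cohomology is defined as $\varprojlim\HH^*(Q_n,\BZ)$, with the limit taken in each degree. The restriction map $\HH^k(Q,\BZ)\to\varprojlim\HH^k(Q_n,\BZ)$ is surjective by Milnor's exact sequence \cite[Thm.~3F.8]{Hatcher}, applied to the mapping telescope. To see that it is injective, note that the homology of $Q$ is finitely generated in each degree by Corollary~\ref{cor:type}, and hence free by Theorem~\ref{thm:ring}. A cohomology class on $Q$ is therefore determined by its values on cycles, and each cycle lies in some $Q_n$.
\end{remark}

\end{document}
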